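\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\QED{\hfill$\square$\bigskip}
\def\X{{\mathbb X}}
\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}
\def\F{{\bf F}}
\def\EE{{\mathcal E}}
\def\AP{{\mathcal A}}
\def\maj{{\rm maj}}
\def\<{\langle}
\def\>{\rangle}

\title[Hook-content formulas for $d$-complete posets]
{Hook-content formulas for\\ $d$-complete posets and skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a hook-content formula for every $d$-complete poset, labelled
according to any orientation of its Dynkin diagram. It contains Stanley's
formula for Young diagrams, the $(q,t)$-formula of Novelli and Thibon for
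binary trees, and the Peterson-Proctor hook formula. It extends to skew
$d$-complete posets as a sum over excited diagrams. For skew Schur functions,
this solves a problem of Kirillov and Scrimshaw.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Young diagrams, shifted diagrams and rooted trees all have hook-length
formulas. These three families belong to the class of $d$-complete posets
\cite{Pr1,Pr2}, and Peterson and Proctor have shown that the generating
function of $P$-partitions is a product over hooks throughout this class
(see \cite{Pr3,NO}).

For Young diagrams, one more parameter can be introduced. This is Stanley's
hook-content formula \cite{St1}, \cite[I.3 Ex.~3]{Mac},
\begin{equation}\label{stanley}
s_\lambda\left(\frac{1-t}{1-q}\right)
=q^{n(\lambda)}\prod_{(r,s)\in\lambda}\frac{1-tq^{s-r}}{1-q^{h(r,s)}}\,.
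\end{equation}
The specialization on the left extends to quasi-symmetric functions
\cite{KLT}, so that it can be applied to any labelled poset. Novelli and
Thibon \cite[Theorem 5.2]{NT} evaluated it on a binary search tree $T$, and
found
\begin{equation}\label{nt}
\prod_{y\in T}\frac{1}{1-q^{h(y)}}\times
\begin{cases}
q^{h(y)}-tq^{a(y)}&\text{if $y$ is a right child,}\\
1-tq^{a(y)}&\text{otherwise,}
\end{cases}
\end{equation}
where $h(y)$ is the size of the subtree of $y$, and $a(y)$ that of its left
subtree. The case $t=0$ goes back to Bj\"orner and Wachs \cite{BW}, and
related formulas for signed forests are given in \cite{CGG}. For shifted
diagrams, the known product for $Q_\lambda(1,q,q^2,\ldots)$, which comes from
an identity of Kawanaka \cite{Ro,WW}, has the appearance of a hook-content
formula at $t=-1$. We know of no earlier statement covering these three
cases. (Okada's $(q,t)$-deformation \cite{Ok} is another one: it involves
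hooks, but no contents.)

Hook formulas have also been extended to skew shapes. Naruse \cite{Na} counts
standard tableaux by a sum over excited diagrams, Morales, Pak and Panova
\cite{MPP} give a similar sum for $s_{\lambda/\mu}(1,q,q^2,\ldots)$, and
Naruse and Okada \cite{NO} treat the $P$-partitions of skew $d$-complete
posets (see \cite{PP} for further proofs and references). The parameter $t$ is
absent from these formulas. Kirillov and Scrimshaw \cite{KS} observed that
inserting the usual contents into Naruse's sum does not count semistandard
tableaux, and stated as an open problem to express
$s_{\lambda/\mu}(1,q,\ldots,q^{N-1})$ by means of excited diagrams.

We prove here one identity (Theorem~\ref{main}) which contains both
(\ref{stanley}) and (\ref{nt}). It holds for the complement of any filter in
any $d$-complete poset $P$, labelled according to any orientation of the
Dynkin diagram, and it has one pair of variables $(z_i,t_i)$ for each vertex
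of this diagram. The orientation cuts each hook $H(y)$ into an arm and a leg
$L(y)$. For the empty filter, the result is a product (Theorem~\ref{straight})
\begin{equation}
\prod_{y\in P}z^{L(y)}\,\frac{1-t_{c(y)}z^{\kappa(y)}}{1-z^{H(y)}}\,,
\end{equation}
whose contents $\kappa(y)$ are computed explicitly from the arms and hooks.
For skew Young diagrams, we obtain (Theorem~\ref{schur})
\begin{equation}
s_{\lambda/\mu}(1,q,\ldots,q^{N-1})=\sum_{D}\ \prod_{y\in\lambda\setminus D}
q^{l(y)}\,\frac{1-q^{N+\kappa_D(y)}}{1-q^{h(y)}}\,,
\end{equation}
where $D$ runs over the excited diagrams of $\mu$, and $\kappa_D(y)$ is either
the arm length $a(y)$, or $-l(y)-1$, $l(y)$ being the leg length, according to
a parity rule. Skew $Q$-functions have a formula of the same kind
(Theorem~\ref{shifted}). Some hypothesis on the labelling is needed, and for
Young diagrams we show that ours is necessary (Theorem~\ref{converse}).

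The proof is elementary, and assumes no hook formula. The generating functions
form an eigenvector of a triangular transfer operator, and a computation with
$2\times2$ matrices conjugates this operator into one of the same form with
reflected parameters. The idea of such a conjugation is not new. It appears,
for a Lie algebra element and without the parameters $t_i$, in the work of
Baumann, Kamnitzer and Knutson \cite{BKK}, whose rational functions are related
to hook formulas in \cite{Ca}. The operators on order ideals used below are the
familiar ones of minuscule representations \cite{Gr}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

\subsection{The alphabet $\X$}

Let $\X$ be the ordered product of alphabets $\frac1{1-q}\,\hat\times\,(1-t)$
of \cite{KLT,NT}. On symmetric functions, evaluation at $\X$ is the
specialization $p_k\mapsto(1-t^k)/(1-q^k)$. If $\F_\sigma$ is the fundamental
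quasi-symmetric function indexed by the descent set of
$\sigma=\sigma_1\cdots\sigma_n$, then \cite[Corollary 3.7]{NT}
\begin{equation}\label{FX}
\F_\sigma(\X)=\frac1{(q)_n}\sum_{\epsilon\in\{\pm1\}^n}
(-t)^{m(\epsilon)}q^{\maj(\epsilon_1\sigma_1,\ldots,\epsilon_n\sigma_n)},
\end{equation}
where $m(\epsilon)$ is the number of minus signs, and
$(q)_n=(1-q)\cdots(1-q^n)$.

Let $I$ be a poset with $n$ elements, labelled by an injection $\omega$ into
the integers. We denote by $\AP(I,\omega)$ the set of maps $\pi:I\to\NN$ such
that $x<y$ implies $\pi(x)\ge\pi(y)$, with strict inequality if
$\omega(x)>\omega(y)$. It is enough to impose this on covering relations. By
\cite{St2},
$\sum_\pi q^{|\pi|}=\frac1{(q)_n}\sum_\sigma q^{\maj(\sigma)}$, where $\sigma$
runs over the words of labels read along the linear extensions of $I$, from
bottom to top. When the labels are positive, (\ref{FX}) therefore gives
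\begin{equation}\label{KX}
\sum_\sigma\F_\sigma(\X)=\sum_{\epsilon\in\{\pm1\}^I}(-t)^{m(\epsilon)}
\sum_{\pi\in\AP(I,\epsilon\omega)}q^{|\pi|}\,,
\end{equation}
where $\epsilon\omega$ is the labelling $y\mapsto\epsilon_y\omega(y)$.

\subsection{$d$-complete posets}

A finite $d$-complete poset $P$ has a canonical colouring $c$ by the vertices
of a forest $\Gamma$, its top forest or Dynkin diagram. We write $i\sim j$ for
adjacent colours. The colouring has the following properties
\cite{Pr2,Ste} (see \cite[Section 2]{NO}).
\begin{itemize}
\item[(C1)] If $y$ covers $x$, then $c(x)\sim c(y)$.
\item[(C2)] Two elements with equal or adjacent colours are comparable.
\item[(C3)] Exactly two elements with a colour adjacent to $i$ lie between two
consecutive elements of colour $i$, and at most one lies above the greatest
element of colour $i$.
\end{itemize}
Our proofs use only these properties. They are preserved by the removal of a
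minimal element, $\Gamma$ being kept unchanged.

For a rooted forest, with the roots on top, $\Gamma$ is the Hasse diagram and
$c$ is the identity. A Young diagram is ordered so that $(1,1)$ is the greatest
cell, and $c(r,s)=s-r$. The same holds for a shifted diagram, except that the
diagonal cells have alternately the colours $0$ and $0'$, both adjacent to $1$.

Let $(\alpha_i)$ be the basis of the free abelian group on the colours. For
$\beta=\sum b_i\alpha_i$, we set $z^\beta=\prod z_i^{b_i}$ and
$|\beta|=\sum b_i$. For a subset $I$ of $P$, we set
$z^I=\prod_{y\in I}z_{c(y)}$. Let $(i,j)$ be $2$ if $i=j$, $-1$ if $i\sim j$,
and $0$ otherwise, and let $s_i\alpha_j=\alpha_j-(i,j)\alpha_i$. If
$y_1,\ldots,y_n$ is a linear extension of $P$, Proctor's hook monomial of $y_k$
is $z^\beta$, where \cite{Pr3}, \cite[Section 2]{NO}
\begin{equation}\label{root}
\beta=s_{c(y_1)}\cdots s_{c(y_{k-1})}\alpha_{c(y_k)}\,.
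\end{equation}
In the three examples above, $|\beta|$ is the usual hook length.

\subsection{Excited diagrams}

Ideals are lower sets, and filters are their complements. An \emph{excited
diagram} of a filter $F$ is the image $D$ of a map $\phi:F\to P$ which
preserves colours and strict inequalities. By (C2), $\phi$ is injective, and is
determined by $D$. We denote by $\EE(F)$ the set of these diagrams.

This agrees with the definition of \cite{IN,Kr,NO}, in which one starts from
$F$, and repeatedly moves an element down to the next one of the same colour,
provided that this one and the two elements given by (C3) are free. Indeed,
such moves preserve $\EE(F)$. Conversely, let $f$ be maximal among the elements
not fixed by $\phi$. Then $\phi(f)<f$, and the elements of $D$ above $\phi(f)$
with the same or an adjacent colour are fixed points above $f$. Hence
$\phi(f)$ can be moved back by one step.

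%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arms, legs and hooks}

\subsection{Compatible labellings}

Fix an orientation of the edges of $\Gamma$. A labelling $\omega$ of $P$ by
positive integers is \emph{compatible} with it if, whenever one of $x,y$ covers
the other,
\begin{equation}
\omega(x)<\omega(y)\iff c(x)\to c(y)\,.
\end{equation}
Since $\Gamma$ is a forest, the colours can be numbered $1,\ldots,m$ in such a
way that $i\to j$ implies $i<j$. Labelling the elements by increasing colours,
we see that every orientation has a compatible labelling. Until
Section~\ref{other}, $\omega$ is assumed to be compatible.

For an ideal $I$ of $P$, we consider the multivariate version of (\ref{KX}),
\begin{equation}\label{defG}
G_I=\sum_{\epsilon\in\{\pm1\}^I}\ \prod_{\epsilon_y=-1}(-t_{c(y)})
\sum_{\pi\in\AP(I,\epsilon\omega)}\ \prod_{y\in I}z_{c(y)}^{\pi(y)}\,.
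\end{equation}
Setting all $z_i=q$ and all $t_i=t$ gives back (\ref{KX}), which will be denoted
by $G_I(\X)$.

\subsection{The weights}

Let $\<i,j\>$ be $1$ if $i=j$, $-1$ if $i\to j$, and $0$ otherwise, so that
$(i,j)=\<i,j\>+\<j,i\>$. We define the \emph{arm}, the \emph{leg} and the
\emph{hook} of $y\in P$ by induction from the bottom:
\begin{gather}
A(y)=-\sum_{u<y}\<c(u),c(y)\>H(u),\qquad
L(y)=-\sum_{u<y}\<c(y),c(u)\>H(u),\label{AL}\\
H(y)=\alpha_{c(y)}+A(y)+L(y)\,.
\end{gather}
We then set
\begin{equation}
\tau(y)=t_{c(y)}z^{A(y)},\qquad
\bar\tau(y)=t_{c(y)}z^{A(y)-H(y)},\qquad
\rho(y)=\frac{1-\tau(y)}{z^{H(y)}-\tau(y)}\,,
\end{equation}
and the \emph{weight} of $y$ is
\begin{equation}\label{weight}
\begin{split}
w(y)&=\frac{1-\tau(y)}{1-z^{H(y)}}\prod_{u<y}\rho(u)^{\<c(y),c(u)\>}\\
&=z^{L(y)}\,\frac{1-\tau(y)}{1-z^{H(y)}}
\prod_{u<y}\left(\frac{1-\tau(u)}{1-\bar\tau(u)}\right)^{\<c(y),c(u)\>}.
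\end{split}
\end{equation}

\subsection{Removing a minimal element}\label{remove}

Let $x$ be a minimal element of $P$, of colour $i$, and let
$P'=P\setminus\{x\}$. Primes will indicate the quantities attached to $P'$.
Let $\theta$ be the involutive automorphism of $\QQ(z,t)$ defined by
\begin{equation}
\theta(z_j)=z_jz_i^{-(i,j)},\qquad \theta(t_j)=t_jz_i^{-\<i,j\>}\,.
\end{equation}
Thus, $\theta(z^\beta)=z^{s_i\beta}$. Note that $A(x)=L(x)=0$, so that
\begin{equation}
w(x)=\frac{1-t_i}{1-z_i}\,,\qquad \rho(x)=\frac{1-t_i}{z_i-t_i}\,.
\end{equation}

\begin{lemma}\label{lemw}
For $y\in P'$, we have $H(y)=s_iH'(y)$, and
\begin{equation}
w(y)=\rho(x)^{\<c(y),i\>}\,\theta(w'(y))\,.
\end{equation}
In particular, $H(y)$ is given by {\rm(\ref{root})}, and does not depend on the
orientation.
\end{lemma}

\Proof
If $\<i,c(y)\>$ or $\<c(y),i\>$ is nonzero, then $x<y$ by (C2). Assuming that
$H(u)=s_iH'(u)$ for all $u<y$ in $P'$, we get from (\ref{AL})
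\begin{equation}
A(y)=s_iA'(y)-\<i,c(y)\>\alpha_i\,,\qquad
L(y)=s_iL'(y)-\<c(y),i\>\alpha_i\,.
\end{equation}
Adding these equalities gives $H(y)=s_iH'(y)$. The first one also shows that
$\tau(y)=\theta(\tau'(y))$, whence $\rho(y)=\theta(\rho'(y))$. The formula for
$w(y)$ follows by isolating the factor $u=x$ in (\ref{weight}).
\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A transfer operator}

\subsection{The linear equation}

Let $V$ be the vector space over $\QQ(z,t)$ with basis the symbols $[I]$, for
$I$ an ideal of $P$. The operator $X_j$ adds to $I$ an element of colour $j$,
and $Y_j$ removes one, if this can be done so as to obtain an ideal. Otherwise
they send $[I]$ to $0$. By (C2), there is at most one choice, and by (C1),
$X_j^2=Y_j^2=0$. Moreover,
\begin{equation}\label{comm}
X_jY_i=Y_iX_j\qquad(i\ne j)\,.
\end{equation}
Indeed, on $[I]$, either side is nonzero exactly when $I$ has a maximal element
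$v$ of colour $i$, its complement has a minimal element $u$ of colour $j$, and
$v\not<u$. Both sides then exchange $v$ for $u$.

We set $Z[I]=z^I[I]$ and, for a sequence of scalars $p=(p_1,\ldots,p_m)$,
\begin{equation}
C(p)=(1+p_mX_m)\cdots(1+p_1X_1)\,.
\end{equation}
We write $C(1)$ when all the $p_j$ are equal to $1$.

\begin{lemma}\label{lemeq}
The series $G_I$ belong to $\QQ(z)[t]$, and the solutions in $V$ of
\begin{equation}\label{eigen}
C(t)\,C(1)^{-1}g=Zg
\end{equation}
are the scalar multiples of $g=\sum_IG_I[I]$.
\end{lemma}

\Proof
Given a pair $(\epsilon,\pi)$ in (\ref{defG}), let $J$ be the ideal on which
$\pi>0$. Then $\pi-1$ is an arbitrary element of $\AP(J,\epsilon\omega)$, and
the only other condition is that $\epsilon\omega$ be increasing on
$I\setminus J$. Hence,
\begin{equation}\label{rec}
G_I=\sum_{J\subseteq I}U(I,J)\,z^JG_J\,,
\end{equation}
where $U(I,J)$ is the sum of $\prod_{\epsilon_y=-1}(-t_{c(y)})$ over the sign
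vectors on $I\setminus J$ satisfying this condition.

Suppose that one of $x,y$ covers the other, and that $c(x)<c(y)$. The
inequalities $\epsilon_x\omega(x)<\epsilon_y\omega(y)$ and
$\epsilon_xc(x)<\epsilon_yc(y)$ are both equivalent to $\epsilon_y=1$. So the
condition says that the signed colour $\epsilon_yc(y)$ is strictly increasing on
$I\setminus J$, in which case it is injective, by (C2). Such sign vectors
correspond to the ways of building $I$ from $J$ by adding at most one element of
each signed colour, in the order $-m,\ldots,-1,1,\ldots,m$. Therefore, $U(I,J)$
is the coefficient of $[I]$ in
\begin{equation}
(1+X_m)\cdots(1+X_1)(1-t_1X_1)\cdots(1-t_mX_m)[J]=C(1)\,C(t)^{-1}[J]\,,
\end{equation}
and (\ref{rec}) is equivalent to (\ref{eigen}). Since $U(I,I)=1$, and
$z^I\ne1$ for $I\ne\emptyset$, the system (\ref{rec}) determines all the $G_I$
from $G_\emptyset=1$, and shows that they lie in $\QQ(z)[t]$.
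\QED

\subsection{Blocks of size two}

We keep the notation of Section~\ref{remove}, and write $X=X_i$, $Y=Y_i$. For
an ideal $I$, let
\begin{equation}
\delta(I)=-1+\sum_{y\in I}(i,c(y))\,.
\end{equation}

\begin{lemma}\label{lemdelta}
We have $\delta(I)=1$ if $Y[I]\ne0$, $\delta(I)=-1$ if $X[I]\ne0$, and
$\delta(I)=0$ in the remaining case.
\end{lemma}

\Proof
Let $x=x_1<\cdots<x_n$ be the elements of colour $i$, and let $N$ be the set of
elements whose colour is adjacent to $i$. As $x$ is minimal, all of $N$ lies
above $x$. If $x\notin I$, then $I$ does not meet $N$, so that $\delta(I)=-1$,
$X[I]\ne0$ and $Y[I]=0$.

Otherwise, let $x_k$ be the greatest element of colour $i$ in $I$. By (C3), $I$
contains $2(k-1)$ elements of $N$ below $x_k$, and some number $d\le2$ of
elements of $N$ above $x_k$. Thus $\delta(I)=1-d$. By (C1), $x_k$ is maximal in
$I$ if and only if $d=0$. By (C1) and (C3), $x_{k+1}$ exists and can be added to
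$I$ if and only if $d=2$.
\QED

For a nonzero scalar $\rho$, let $K(\rho)[I]=\rho^{\delta(I)}[I]$.

\begin{lemma}\label{lemconj}
Suppose that $p_i\ne0$ and $(1+ap_i)(1+bp_i)=1$, and let $\rho=1+bp_i$. Then
\begin{equation}
(1+aY)\,C(p)\,(1+bY)=K(\rho)\,C(\tilde p)\,,\qquad\text{where}\quad
\tilde p_j=p_j\,\rho^{-\<i,j\>}\,.
\end{equation}
\end{lemma}

\Proof
By Lemma~\ref{lemdelta}, $V$ is a direct sum of lines on which $X=Y=0$ and
$K(\rho)=1$, and of planes with a basis $([I],X[I])$, on which $K(\rho)$ is the
diagonal matrix with entries $\rho^{-1},\rho$. The hypothesis gives
$a+b+abp_i=0$, so that
\begin{equation}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\p_i&1\end{pmatrix}
\begin{pmatrix}1&b\\0&1\end{pmatrix}
=\begin{pmatrix}\rho^{-1}&0\\p_i&\rho\end{pmatrix}.
\end{equation}
Hence, $(1+aY)(1+p_iX)(1+bY)=K(\rho)(1+p_i\rho^{-1}X)$ on $V$. By (\ref{comm}),
$Y$ commutes with the other factors of $C(p)$. It remains to move $K(\rho)$ to
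the left, through the factors of index $j>i$, by means of
$X_jK(\rho)=\rho^{-(i,j)}K(\rho)X_j$. This gives the result, since $\<i,j\>$ is
$(i,j)$ for $j>i$, and $0$ for $j<i$.
\QED

\subsection{The recursion}

The same right factor $1+bY$ can be used for $C(1)$ and for $C(t)$. This is the
reason why the parameters $t_j$ only change by monomials.

\begin{proposition}\label{proprec}
We have
\begin{equation}\label{eqrec}
g=(w(x)+Y_i)\sum_{J}\Big(\prod_{y\in J}\rho(x)^{\<c(y),i\>}\Big)\,
\theta(G'_{J})\,[J\cup\{x\}]\,,
\end{equation}
where $J$ runs over the ideals of $P'$.
\end{proposition}

\Proof
Set
\begin{equation}
\rho=\rho(x),\qquad a=\frac{z_i-1}{z_i(1-t_i)}\,,\qquad
b=\frac{1-z_i}{z_i-t_i}\,.
\end{equation}
Then
\begin{equation}
1+b=\rho,\quad 1+az_i=\rho^{-1},\quad
1+bt_i=z_i\rho,\quad 1+at_i=(z_i\rho)^{-1}.
\end{equation}
Let $R$ be the diagonal operator multiplying $[I]$ by
$\prod_{y\in I}\rho^{-\<i,c(y)\>}$, so that
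$RX_jR^{-1}=\rho^{-\<i,j\>}X_j$. Two applications of Lemma~\ref{lemconj} give
\begin{align}
(1+az_iY)\,C(1)\,(1+bY)&=K(\rho)\,R\,C(1)\,R^{-1},\label{c1}\\
(1+aY)\,C(t)\,(1+bY)&=K(z_i\rho)\,R\,C(\theta t)\,R^{-1}.\label{c2}
\end{align}
Define $f\in V$ by $(1+az_iY)g=K(\rho)Rf$. Multiply (\ref{c2}) on the right by
the inverse of (\ref{c1}), and apply the result to this vector. By
(\ref{eigen}) and the relation $YZ=z_iZY$, the left-hand side becomes
\begin{equation}
(1+aY)Zg=Z(1+az_iY)g=ZK(\rho)Rf\,,
\end{equation}
and the right-hand side becomes $K(z_i\rho)R\,C(\theta t)C(1)^{-1}f$. Since $Z$,
$K$ and $R$ are diagonal,
\begin{equation}\label{eigen2}
C(\theta t)\,C(1)^{-1}f=K(z_i)^{-1}Zf\,.
\end{equation}

If $x\notin I$, the eigenvalue of $K(z_i)^{-1}Z$ on $[I]$ is $z_iz^I\ne1$. The
operator on the left of (\ref{eigen2}) is unitriangular for inclusion, so, by
induction on $I$, the coefficient of every such $[I]$ in $f$ is zero. If
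$I=J\cup\{x\}$ with $J$ an ideal of $P'$, the eigenvalue is
\begin{equation}
z^J\prod_{y\in J}z_i^{-(i,c(y))}=\theta(z^J)\,.
\end{equation}
On the span of these $[I]$, the $X_j$ act as the operators $X'_j$ of $P'$. Thus
(\ref{eigen2}) is the image under $\theta$ of Equation~(\ref{eigen}) for $P'$,
and $f=\gamma\sum_J\theta(G'_J)[J\cup\{x\}]$ for some scalar $\gamma$.

Now, $K(\rho)R$ multiplies $[J\cup\{x\}]$ by $\prod_{y\in J}\rho^{\<c(y),i\>}$.
In particular, $\gamma$ is the coefficient of $[\{x\}]$ in $(1+az_iY)g$. As
$X[\{x\}]=0$, this coefficient is $G_{\{x\}}=w(x)$. Finally, $az_i=-1/w(x)$, so
that $g=(1+Y/w(x))K(\rho)Rf$, which is (\ref{eqrec}).
\QED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A hook-content formula for $d$-complete posets}

\subsection{The skew formula}

Excited diagrams can be read as subwords, as in \cite{IN,NO}. We need this in
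the following form.

\begin{lemma}\label{lemsub}
Let $y_1,\ldots,y_n$ be a linear extension of $P$, and let $v(y)$ be arbitrary
scalars. For any filter $F$, the coefficient of $[P\setminus F]$ in
\begin{equation}\label{prodY}
(v(y_1)+Y_{c(y_1)})\cdots(v(y_n)+Y_{c(y_n)})\,[P]
\end{equation}
is $\sum_{D\in\EE(F)}\prod_{y\notin D}v(y)$.
\end{lemma}

\Proof
A term of the expansion is indexed by the set $D$ of elements for which the
operator is chosen. Let $d_1,\ldots,d_k$ be these elements, in the order in
which the operators act. They send $[P]$ to $[P\setminus F]$ if and only if $F$
can be listed as $f_1,\ldots,f_k$, with $c(f_p)=c(d_p)$, in such a way that
$f_p>f_{p'}$ implies $p<p'$. If this is so, and $f_p$ covers $f_{p'}$, then
$d_p$ and $d_{p'}$ are comparable by (C1) and (C2), so that $d_p>d_{p'}$. Hence
$f_p\mapsto d_p$ preserves strict inequalities, and $D\in\EE(F)$. Conversely, if
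$D=\phi(F)\in\EE(F)$, then $f_p=\phi^{-1}(d_p)$ is such a list.
\QED

\begin{theorem}\label{main}
Let $P$ be a $d$-complete poset, with a labelling compatible with some
orientation of its Dynkin diagram. For every filter $F$ of $P$,
\begin{equation}\label{eqmain}
G_{P\setminus F}=\sum_{D\in\EE(F)}\ \prod_{y\in P\setminus D}w(y)\,,
\end{equation}
where $w(y)$ is the weight {\rm(\ref{weight})}.
\end{theorem}

\Proof
We show by induction on $n=|P|$ that $g$ is the vector (\ref{prodY}) with
$v=w$. This is clear for $n=0$. Take $x=y_1$, and expand the corresponding
product for $P'$. Its terms are $\big(\prod_{y\in P'\setminus D}w'(y)\big)[J]$,
where $J$ has the same multiset of colours as $P'\setminus D$. By
Lemma~\ref{lemw}, applying $\theta$ and multiplying by
$\prod_{y\in J}\rho(x)^{\<c(y),i\>}$ turns each $w'(y)$ into $w(y)$. The sum
in (\ref{eqrec}) is therefore
\begin{equation}
(w(y_2)+Y_{c(y_2)})\cdots(w(y_n)+Y_{c(y_n)})\,[P]\,.
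\end{equation}
Here we may use the operators of $P$ instead of those of $P'$: the product has
fewer factors of colour $i$ than $P$ has elements of this colour, so that it
never removes $x$. Proposition~\ref{proprec} completes the induction, and
Lemma~\ref{lemsub} gives (\ref{eqmain}).
\QED

At $t=0$, the weight is simply $z^{L(y)}/(1-z^{H(y)})$. This extends to all
$d$-complete posets the formula of \cite{MPP} for semistandard tableaux. It
differs from that of \cite{NO}, which concerns natural labellings.

\subsection{Contents}

For $S\subseteq P$ and $u\in P$, let $\chi_S(u)$ be $1$ if $u\in S$ and $0$
otherwise, and let
\begin{equation}
e_S(u)=\sum_{y\in S,\ y\ge u}\<c(y),c(u)\>\,.
\end{equation}
Collecting the factors attached to each $u$ in (\ref{weight}), we obtain
\begin{equation}\label{term}
\prod_{y\in S}w(y)=\prod_{y\in S}\frac{z^{L(y)}}{1-z^{H(y)}}\
\prod_{u\in P}(1-\tau(u))^{e_S(u)}\,(1-\bar\tau(u))^{\chi_S(u)-e_S(u)}\,.
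\end{equation}
We write $e=e_P$. Thus, $e(u)$ is the number of elements $y\ge u$ of the same
colour as $u$, minus the number of those for which $c(y)\to c(u)$. The exponents
in (\ref{term}) can be negative. For $S=P$, all the resulting denominators
cancel.

\begin{theorem}\label{straight}
Let $P$ be a $d$-complete poset with a compatible labelling. There exist vectors
$\kappa(y)$, the \emph{contents}, unique up to permutation within each colour,
such that for all $i$,
\begin{equation}\label{content}
\sum_{c(y)=i}z^{\kappa(y)}
=\sum_{c(y)=i}\left(e(y)\,z^{A(y)}+(1-e(y))\,z^{A(y)-H(y)}\right),
\end{equation}
and we have
\begin{equation}\label{eqstraight}
G_P=\prod_{y\in P}z^{L(y)}\,\frac{1-t_{c(y)}z^{\kappa(y)}}{1-z^{H(y)}}\,.
\end{equation}
\end{theorem}

\Proof
Let $n_{i,\beta}$ be the coefficient of $z^\beta$ in the right-hand side of
(\ref{content}). By Theorem~\ref{main} with $F=\emptyset$, and by (\ref{term}),
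\begin{equation}
G_P=\prod_{y\in P}\frac{z^{L(y)}}{1-z^{H(y)}}\
\prod_{i,\beta}(1-t_iz^\beta)^{n_{i,\beta}}\,.
\end{equation}
By Lemma~\ref{lemeq}, $G_P$ lies in the factorial ring $\QQ(z)[t]$, in which the
$1-t_iz^\beta$ are irreducible and pairwise non-associate. Hence
$n_{i,\beta}\ge0$. Setting $z=1$ in the right-hand side of (\ref{content}) shows
that $\sum_\beta n_{i,\beta}$ is the number of elements of colour $i$, and both
assertions follow.
\QED

The number of descents of $\omega$ on a saturated chain from $y$ to a maximal
element does not depend on the chain, because all such chains have the same
length \cite{Pr1}, and $\Gamma$ is a forest. Subtracting this number from
$\pi(y)$ identifies $\AP(P,\omega)$ with the set of ordinary $P$-partitions. So
the case $t=0$ of (\ref{eqstraight}) is the Peterson-Proctor formula.

\begin{example}{\rm
Let $P$ be the double-tailed diamond $v_1<v_2<x,x'<u_2<u_1$, with the
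orientation $1\to2$, $2\to3$, $2\to4$. We find
\begin{equation}
\begin{array}{c|cccccc}
 &v_1&v_2&x&x'&u_2&u_1\\\hline
c&1&2&3&4&2&1\\
|H|&1&2&3&3&4&5\\
|A|&0&1&2&2&-1&-1\\
|L|&0&0&0&0&4&5\\
e&2&1&0&0&0&1
\end{array}
\end{equation}
The element $v_1$ contributes $(1-t)^2/(1-q^{-1}t)$, whose denominator is
cancelled by the contribution of $u_1$. Summing over the two linear extensions,
\begin{equation}
(\F_{135642}+\F_{136542})(\X)=
\frac{q^9(1-t)^2(1-qt)(1-q^{-1}t)^2(1-q^{-5}t)}
{(1-q)(1-q^2)(1-q^3)^2(1-q^4)(1-q^5)}\,.
\end{equation}
}
\end{example}

\subsection{Forests}

Every labelling of a rooted forest is compatible with an orientation.

\begin{corollary}\label{forest}
Let $P$ be a rooted forest with any labelling. Let $H(y)$ be the sum of the
$\alpha_u$ over the subtree of $y$, and $A(y)$ the sum of the $H(u)$ over the
children $u$ of $y$ such that $\omega(u)<\omega(y)$. Then
\begin{equation}
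G_P=\prod_{y\in P}\frac1{1-z^{H(y)}}\times
\begin{cases}
z^{H(y)}-t_yz^{A(y)}&\text{if $y$ has a parent with a smaller label,}\\
1-t_yz^{A(y)}&\text{otherwise.}
\end{cases}
\end{equation}
\end{corollary}

\Proof
These are the values of $H$ and $A$ given by (\ref{AL}). We have $e(y)=0$ in the
first case, and $e(y)=1$ in the second one. Finally, $\sum_yL(y)$ is the sum of
the $H(u)$ such that $e(u)=0$.
\QED

For a binary search tree, the children with a smaller label are the left ones,
and we recover (\ref{nt}). A chain gives the product formula for
$\F_\sigma(\X)$ of \cite[Theorem 3.9]{NT}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Skew Schur functions and skew $Q$-functions}

\subsection{Cancellations in a single term}

The terms of (\ref{eqmain}) are not always polynomials in $t$. For two kinds of
colours, however, (\ref{term}) reduces to one linear factor for each element of
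$S$.

A colour $i$ is a \emph{source} if there is no arrow $j\to i$. It is
\emph{alternating} if the elements $y$ such that $c(y)=i$ or $c(y)\to i$ form a
chain $v_1>v_2>\cdots$, in which these two types of elements alternate. In that
case, the \emph{run} of an element $v_p\in S$ of colour $i$ is the longest
sequence $v_p,v_{p-1},v_{p-2},\ldots$ contained in $S$.

\begin{lemma}\label{lemcancel}
Let $D\in\EE(F)$ and $S=P\setminus D$. Consider the product of the factors of
{\rm(\ref{term})} indexed by the elements $u\in P$ of colour $i$.

{\rm(i)} If $i$ is a source, it has one factor $1-t_i$ for each $y\in S$ of
colour $i$.

{\rm(ii)} If $i$ is alternating, it has one factor for each $y\in S$ of colour
$i$, equal to $1-\tau(y)$ if the run of $y$ has odd length, and to
$1-\bar\tau(y)$ otherwise.
\end{lemma}

\Proof
(i) Let $u_1>\cdots>u_n$ be the elements of colour $i$, and let $n_k$ be the
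number of elements of $S$ among $u_1,\ldots,u_k$, with $n_0=0$. The factor
indexed by $u_k$ is $(1-\tau(u_k))^{n_k}(1-\bar\tau(u_k))^{-n_{k-1}}$. By
(\ref{AL}), $\bar\tau(u_k)=\tau(u_{k-1})$ and $\tau(u_n)=t_i$, so that the
product telescopes.

(ii) The signs $\eta_p=\<c(v_p),i\>$ alternate. Let $E_p$ be the sum of the
$\eta_k$ such that $k\le p$ and $v_k\in S$. If $v_p$ has colour $i$, then
$e_S(v_p)=E_p$. The filter $F$ meets the chain in an initial segment, and $\phi$
preserves order and colours. Hence, if $v_p=\phi(v_{p'})$ lies in $D$, then
$p-p'$ is even, and $E_p=\eta_{p'+1}+\cdots+\eta_p=0$. So the elements of $D$
contribute nothing. For $y\in S$ of colour $i$, it follows that $e_S(y)$ is the
sum $1-1+1-\cdots$ taken along the run of $y$, which is $1$ or $0$ according to
its parity.
\QED

\subsection{Young diagrams}

Let $P$ be the diagram of $\lambda$, with the orientation $i+1\to i$. The labels
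decrease along the rows and increase down the columns, so that the sum of the
$\F_\sigma$ over the linear extensions of $\lambda/\mu$ is $s_{\lambda/\mu}$
\cite[Section 7.19]{EC2}. Let $a(y)$ and $l(y)$ be the numbers of cells of
$\lambda$ to the right of $y$ and below $y$, and $h(y)=a(y)+l(y)+1$.

For an excited diagram $D$ and a cell $y=(r,s)$ of $\lambda\setminus D$, follow
the staircase
\begin{equation}
(r,s),\ (r-1,s),\ (r-1,s-1),\ (r-2,s-1),\ \ldots
\end{equation}
as long as it stays in $\lambda\setminus D$. Set $\kappa_D(y)=a(y)$ if the number
of cells visited is odd, and $\kappa_D(y)=-l(y)-1$ if it is even.

\begin{theorem}\label{schur}
For all partitions $\mu\subseteq\lambda$,
\begin{equation}\label{eqschur}
s_{\lambda/\mu}\left(\frac{1-t}{1-q}\right)
=\sum_{D\in\EE(\mu)}\ \prod_{y\in\lambda\setminus D}
q^{l(y)}\,\frac{1-tq^{\kappa_D(y)}}{1-q^{h(y)}}\,.
\end{equation}
In particular, the number of semistandard tableaux of shape $\lambda/\mu$ with
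entries in $\{1,\ldots,N\}$ is
\begin{equation}\label{count}
\sum_{D\in\EE(\mu)}\ \prod_{y\in\lambda\setminus D}\frac{N+\kappa_D(y)}{h(y)}\,.
\end{equation}
\end{theorem}

\Proof
All the colours are alternating, and the runs are the above staircases. With the
convention that all quantities vanish outside $\lambda$, (\ref{AL}) gives
\begin{equation}\label{armrec}
|A(r,s)|-|A(r+1,s+1)|=h(r,s+1)-h(r+1,s+1)=a(r,s)-a(r+1,s+1)\,.
\end{equation}
Hence $|A(y)|=a(y)$, $|L(y)|=l(y)$, and $|A(y)-H(y)|=-l(y)-1$. Formula
(\ref{eqschur}) now follows from Theorem~\ref{main} and Lemma~\ref{lemcancel}.
For $t=q^N$, its left-hand side is $s_{\lambda/\mu}(1,q,\ldots,q^{N-1})$, and we
let $q$ tend to $1$.
\QED

A cell with an even run is not in the first row. So all the terms of
(\ref{count}) are positive as soon as $N\ge\ell(\lambda)$. The case $t=0$ of
(\ref{eqschur}) is the formula of \cite{MPP}. For $\mu=\emptyset$, the run of
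$(r,s)$ is odd if and only if $r\le s$. The contents are then the numbers $s-r$,
reversed along each arm and each leg of the diagonal hooks, and we recover
(\ref{stanley}).

\begin{example}{\rm
Take $\lambda=(3,3,2,1)$ and $\mu=(2,1)$, as in \cite{KS}. Here are the hook
lengths, followed by the five excited diagrams with their contents ($\bar k$
stands for $-k$):
\begin{equation*}
\begin{matrix}6&4&2\\5&3&1\\3&1\\1\end{matrix}\qquad\qquad
\begin{matrix}\bullet&\bullet&0\\\bullet&1&\bar1\\1&\bar1\\\bar1\end{matrix}
\qquad
\begin{matrix}\bullet&1&0\\\bullet&\bar2&\bullet\\1&\bar1\\\bar1\end{matrix}
\qquad
\begin{matrix}\bullet&\bullet&0\\2&1&\bar1\\\bar2&\bullet\\\bar1\end{matrix}
\qquad
\begin{matrix}\bullet&1&0\\2&\bar2&\bullet\\\bar2&\bullet\\\bar1\end{matrix}
\qquad
\begin{matrix}2&1&0\\\bar3&\bullet&\bullet\\\bar2&\bullet\\\bar1\end{matrix}
\end{equation*}
For $N=4$, Formula (\ref{count}) gives $150+25+24+4+1=204$, which is the number
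of tableaux quoted in \cite{KS}.
}
\end{example}

\subsection{Shifted diagrams}

Let now $P$ be the shifted diagram of a strict partition $\lambda$, with the
orientation $0\to1$, $0'\to1$, and $i\to i+1$ for $i\ge1$. Write $k'$ in the
cells where $(\epsilon,\pi)=(1,k)$, and $k$ in those where
$(\epsilon,\pi)=(-1,k)$. The pairs $(\epsilon,\pi)$ of (\ref{defG}) become the
marked shifted tableaux over $0'<0<1'<1<\cdots$, with a factor $-t$ for each
unmarked entry. In particular, $G_{\lambda/\mu}(\X)$ is
$Q_{\lambda/\mu}(1,q,q^2,\ldots)$ for $t=-1$ \cite[III.8]{Mac}.

With $a$ and $l$ as above, the hook length of $y=(r,s)$ is
$h(y)=a(y)+l(y)+1+\lambda_{s+1}$. If $r=s$, set
\begin{equation}
b(y)=\lambda_r+\lambda_{r+1}+\cdots+\lambda_{\ell(\lambda)}-1\,,\qquad
\kappa_D(y)=0\,.
\end{equation}
If $r<s$, set $b(y)=a(y)$, and follow the staircase
$(r,s),(r,s-1),(r-1,s-1),\ldots$ as long as it stays in $P\setminus D$. Set
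$\kappa_D(y)=h(y)-a(y)-1$ if the number of cells visited is odd, and
$\kappa_D(y)=-a(y)-1$ if it is even. Note that excitations move the diagonal
cells by two steps at a time.

\begin{theorem}\label{shifted}
For all strict partitions $\mu\subseteq\lambda$,
\begin{equation}
G_{\lambda/\mu}(\X)=\sum_{D\in\EE(\mu)}\ \prod_{y\in P\setminus D}
q^{b(y)}\,\frac{1-tq^{\kappa_D(y)}}{1-q^{h(y)}}\,.
\end{equation}
In particular,
\begin{equation}\label{kaw}
G_\lambda(\X)=q^{n(\lambda)}\prod_{(r,s)\in P}\frac{q^{s-r}-t}{1-q^{h(r,s)}}\,.
\end{equation}
\end{theorem}

\Proof
The colours $0$ and $0'$ are sources, and the other ones are alternating. For
$r<s$, Equation (\ref{armrec}) holds with $L$ in place of $A$, so that
$|L(y)|=a(y)$. For $r=s$, we have $h(r,r)=\lambda_r+\lambda_{r+1}$ and
$|A(y)|=-\sum_{k\ge1}h(r+2k,r+2k)$, whence $|L(y)|=b(y)$. The first formula
follows from Theorem~\ref{main} and Lemma~\ref{lemcancel}.

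If $\mu=\emptyset$, all the runs are even. The numerators in row $r$ are then
$q^{b(r,r)}(1-t)$, and $q^{-1}(q^k-t)$ for $1\le k<\lambda_r$. As
$\sum_r(b(r,r)-\lambda_r+1)=n(\lambda)$, this gives (\ref{kaw}).
\QED

For $t=-1$, (\ref{kaw}) is the formula for $Q_\lambda(1,q,q^2,\ldots)$ of
\cite{Ro,WW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other labellings}\label{other}

Theorem~\ref{straight} does not extend to all labellings, nor even to the
natural ones.

\begin{example}{\rm
The naturally labelled diagram of $(2,2)$ has the linear extensions $1234$ and
$1324$. Applying Corollary~\ref{forest} to these two chains,
\begin{equation}
(q)_4\,G_P(\X)=(1-t)(1-q^3t)\left(1+q^2-2q(1+q)\,t+q(1+q^2)\,t^2\right).
\end{equation}
The discriminant of the last factor has degree $5$ in $q$, so that this factor
is irreducible over $\QQ(q)$.
}
\end{example}

For Young diagrams, no other choice of weights can extend Theorem~\ref{main}.

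\begin{theorem}\label{converse}
Let $\omega$ be any labelling of a Young diagram $P$. There exist weights
$w(y)\in\QQ(z,t)$ such that {\rm(\ref{eqmain})} holds for all filters $F$ if and
only if $\omega$ is compatible with an orientation of $\Gamma$.
\end{theorem}

\Proof
The condition is sufficient by Theorem~\ref{main}. Suppose that such weights
exist. They are nonzero, since $G_P\ne0$. Let $\lambda$ be the shape of $P$, let
$\ell$ be its length, and identify $[\lambda/\mu]$ with
$\mathbf e_{\mu_1-1}\wedge\cdots\wedge\mathbf e_{\mu_\ell-\ell}$. Then $1+aY_i$
is the exterior power of the elementary transformation
$\mathbf e_{i-1}\mapsto\mathbf e_{i-1}+a\mathbf e_i$, followed by the deletion of
the partitions not contained in $\lambda$. The deleted terms would have no
further effect on the other ones. By Lemma~\ref{lemsub}, the
$p_\mu=G_{\lambda/\mu}$ are therefore Pl\"ucker coordinates of a decomposable
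vector.

Let $y$ be the top cell of a $2\times2$ square of $P$, let $I$ be the ideal
generated by $y$, and let $\nu=P\setminus I$. Denote by $\nu+\xi$ the partition
obtained by placing $\xi\subseteq(2,2)$ in this square. The three-term Pl\"ucker
relation reads
\begin{equation}\label{plucker}
p_\nu\,p_{\nu+(2,2)}-p_{\nu+(1)}\,p_{\nu+(2,1)}+p_{\nu+(2)}\,p_{\nu+(1,1)}=0\,.
\end{equation}
As $p_{\nu+(2,2)}\ne0$, it determines $G_I=p_\nu$ from the $G_J$ with
$J\subseteq I\setminus\{y\}$.

The covering relations between two adjacent diagonals form a zigzag, and two
consecutive ones always lie in a common square. Hence, if $\omega$ is not
compatible, it fails to be so on some square. Choose such a square with $y$
minimal. There is then a compatible labelling $\omega'$ of $P$ which has the same
descents as $\omega$ on the covering relations of $I\setminus\{y\}$. It must
differ from $\omega$ on one of the two edges going down from $y$, say the one in
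the row of $y$. Both labellings satisfy (\ref{plucker}), so that they have the
same $G_I$.

But the last cell $v$ of this row is the only one of its colour in $I$, and the
elements of $I$ above $v$ are the cells of the row. At $t=0$, the lowest power of
$z_{c(v)}$ in $G_I$ is thus the number of descents on the chain from $v$ to $y$.
This number is not the same for $\omega$ and $\omega'$, a contradiction.
\QED

We do not know whether Theorem~\ref{converse} holds for all $d$-complete posets.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\footnotesize

\bibitem{BKK} P. Baumann, J. Kamnitzer and A. Knutson,
{\it The Mirkovi\'c-Vilonen basis and Duistermaat-Heckman measures},
Acta Math. {\bf 227} (2021), 1--101.

\bibitem{BW} A. Bj\"orner and M. Wachs,
{\it $q$-Hook length formulas for forests},
J. Combin. Theory Ser. A {\bf 52} (1989), 165--187.

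\bibitem{Ca} E. Casbi,
{\it Equivariant multiplicities of simply-laced type flag minors},
arXiv:2005.07051.

\bibitem{CGG} W. Y. C. Chen, O. X. Q. Gao and P. L. Guo,
{\it $q$-Hook length formulas for signed labeled forests}, arXiv:1004.1811.

\bibitem{Gr} R. M. Green,
{\it Combinatorics of minuscule representations},
Cambridge University Press, 2013.

\bibitem{IN} T. Ikeda and H. Naruse,
{\it Excited Young diagrams and equivariant Schubert calculus},
Trans. Amer. Math. Soc. {\bf 361} (2009), 5193--5221.

\bibitem{KS} A. N. Kirillov and T. Scrimshaw,
{\it Hook-content formula using excited Young diagrams}, arXiv:1904.00371.

\bibitem{Kr} V. Kreiman,
{\it Schubert classes in the equivariant $K$-theory and equivariant cohomology
of the Grassmannian}, arXiv:math/0512204.

\bibitem{KLT} D. Krob, B. Leclerc and J.-Y. Thibon,
{\it Noncommutative symmetric functions II: Transformations of alphabets},
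Internat. J. Algebra Comput. {\bf 7} (1997), 181--264.

\bibitem{Mac} I. G. Macdonald,
{\it Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{MPP} A. H. Morales, I. Pak and G. Panova,
{\it Hook formulas for skew shapes I. $q$-analogues and bijections},
J. Combin. Theory Ser. A {\bf 154} (2018), 350--405.

\bibitem{Na} H. Naruse,
{\it Schubert calculus and hook formula},
talk at the 73rd S\'eminaire Lotharingien de Combinatoire, Strobl, 2014.

\bibitem{NO} H. Naruse and S. Okada,
{\it Skew hook formula for $d$-complete posets via equivariant $K$-theory},
Algebr. Comb. {\bf 2} (2019), 541--571.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon,
{\it Superization and $(q,t)$-specialization in combinatorial Hopf algebras},
arXiv preprint, March 2008.

\bibitem{Ok} S. Okada,
{\it $(q,t)$-Deformations of multivariate hook product formulae},
arXiv:0909.0086.

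\bibitem{PP} G. Panova and L. Petrov,
{\it Hook-length formulas for skew shapes via contour integrals and vertex
models}, arXiv:2409.17842.

\bibitem{Pr1} R. A. Proctor,
{\it Dynkin diagram classification of $\lambda$-minuscule Bruhat lattices and of
$d$-complete posets}, J. Algebraic Combin. {\bf 9} (1999), 61--94.

\bibitem{Pr2} R. A. Proctor,
{\it Minuscule elements of Weyl groups, the numbers game, and $d$-complete
posets}, J. Algebra {\bf 213} (1999), 272--303.

\bibitem{Pr3} R. A. Proctor,
{\it $d$-Complete posets generalize Young diagrams for the hook product formula:
partial presentation of proof}, RIMS K\^oky\^uroku {\bf 1913} (2014), 120--140.

\bibitem{Ro} H. Rosengren,
{\it Schur $Q$-polynomials, multiple hypergeometric series and enumeration of
marked shifted tableaux}, arXiv:math/0603086.

\bibitem{St1} R. P. Stanley,
{\it Theory and application of plane partitions II},
Studies in Appl. Math. {\bf 50} (1971), 259--279.

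\bibitem{St2} R. P. Stanley,
{\it Ordered structures and partitions},
Mem. Amer. Math. Soc. {\bf 119} (1972).

\bibitem{EC2} R. P. Stanley,
{\it Enumerative combinatorics}, vol. 2, Cambridge University Press, 1999.

\bibitem{Ste} J. R. Stembridge,
{\it Minuscule elements of Weyl groups}, J. Algebra {\bf 235} (2001), 722--743.

\bibitem{WW} J. Wan and W. Wang,
{\it Spin invariant theory for the symmetric group}, arXiv:1002.0272.

\end{thebibliography}

\end{document}
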